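\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sev}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}

\title{On Zariski Multiplets of Nodal Hypersurfaces and the Components of their Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor in the exponent, how many families of nodal hypersurfaces of large even degree $d$ there are in $\PP^n$, for each fixed $n\geq3$. The number of irreducible components of their Severi varieties is $2^{\Theta(d^n)}$, and so are the numbers of connected components, of homeomorphism types and of associated binary codes. The lower bound comes from hypersurfaces which all have the same number of nodes. The same growth holds on every projective manifold of dimension $n\geq 3$.
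\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The complex hypersurfaces of degree $d$ in $\PP^n$ with exactly $\delta$ nodes and no other singularities are parametrized by the \emph{Severi variety} $\Sev(d,\delta)$. For $n\geq3$, to decide when it is irreducible and to find its components is one of the open problems with which the monograph of Catanese and his collaborators \cite{Cat22} begins. We study its quantitative form:
\begin{quote}
Into how many families, and into how many topological types, do the nodal hypersurfaces of degree $d$ in $\PP^n$ fall?
\end{quote}
In the plane the irreducible curves of given degree and number of nodes form a single family, as stated by Severi \cite{S21} and proved by Harris \cite{H86}. Worse singularities are needed to get \emph{Zariski pairs} \cite{A94} of irreducible curves, that is, curves with the same degree and singularities but different embedded topology.

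For surfaces in $\PP^3$ nodes suffice. The even sets of nodes of a surface form a binary code, introduced by Beauville \cite{B80}, which is not determined by $d$ and $\delta$. By \cite{Cat22} the Severi varieties of quartic surfaces have altogether $34$ components, and these are classified by an extended version of the code. The same work contains an almost complete list of the codes of quintics and partial results on sextics.

We show that in large even degree the codes alone account for the order of growth of the logarithm of the number of components. The argument has two steps.
\begin{enumerate}
\item[(I)] To every subset $T$ of a grid $\{1,\dots,m\}^n$, with $m$ proportional to $d$, we attach a nodal hypersurface $X_T$ of degree $d$.
\item[(II)] We recover $T$ from $O(\log d)$ words of the code of $X_T$, a topological invariant which has dimension only $O(d^{n-1})$.
\end{enumerate}
In the first step $T$ is recorded in the factorizations of $n+1$ forms $G_0,\dots,G_n$ with sum zero. They define a rational map to $\PP^{n-1}$, and $X_T$ is the preimage of a quadric touching the $n+1$ corresponding hyperplanes. In the second step the factors of the $G_j$ provide the words.

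\begin{theo}\label{thm main}
Let $n\geq3$.
\begin{enumerate}
\item For every even $d\geq 8n$ there are $N_d$ pairwise non-homeomorphic nodal hypersurfaces of degree $d$ in $\PP^n$, all with the same number of nodes, where
\[
\log_2N_d\quad\geq\quad\Big\lfloor\frac d{8n}\Big\rfloor^n-n\,d^{n-1}\log_2d .
\]
\item For every $d\geq2$ the varieties $\Sev(d,\delta)$, $\delta\geq0$, have altogether at most
$\exp\big(2^{n+1}(d-1)^n\big)$ irreducible components.
\end{enumerate}
\end{theo}

The topology is constant on connected components of $\Sev(d,\delta)$. So for fixed $n$ and even $d\to\infty$ the numbers of homeomorphism types, of connected components and of irreducible components are all $2^{\Theta(d^n)}$. This does not depend on the ambient space.

\begin{theo}\label{thm general}
Let $Y\subset\PP^M$ be a projective manifold of dimension $n\geq3$. There are constants $c_1,c_2>0$ such that, for all large even $d$, the linear system $|\OO_Y(d)|$ contains at least $2^{c_1d^n}$ pairwise non-homeomorphic nodal divisors with the same number of nodes, while its Severi varieties have altogether at most $2^{c_2d^n}$ irreducible components.
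\end{theo}

We know of no earlier lower bound which is even exponential in $d$. The classical series of surfaces with non-trivial code are the surfaces $W^2=F_1\cdots F_k$ of Segre \cite{Se47} and the symmetric determinantal surfaces studied by Catanese \cite{Cat81}. Both are indexed by partitions of $d$, of which there are $2^{O(\sqrt d)}$. Casnati and Catanese \cite{CC97} describe the surfaces carrying one even set by means of vector bundles, but this does not give a count. The recent papers of Ciliberto and Galati \cite{CG24,CG26} concern the existence of components of the expected dimension.

For irreducible plane curves with other singularities, Degtyarev \cite{D09} found exponentially many deformation families, and L\"onne and Penegini \cite{LP20} gave a subexponential lower bound for the number of topological types of curves with nodes and cusps. The latter bound rests on counting branch data of $(\ZZ/2\ZZ)^k$-covers. For $n=3$ our count is of the same kind, since the code of a surface is the branch datum of such a cover.
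\medskip

The paper has three further sections. In Section \ref{sec prelim} we define the code in any dimension, bound its size and give a criterion for a set of nodes to be a word. Section \ref{sec constr} contains the construction of $X_T$ and the proof that it is nodal. In Section \ref{sec count} we count the codes so obtained, bound the number of components from above, and deduce the two theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on nodal hypersurfaces and their codes}\label{sec prelim}

{\bf Assumptions.} Throughout the paper:
\begin{enumerate}
\item $Y\subset\PP^M$ is a connected complex projective manifold of dimension $n\geq3$ and degree $\nu$, and $\hat Y\subset\CC^{M+1}\setminus\{0\}$ is the punctured cone over it. The main case is $Y=\PP^n$, $M=n$.
\item A \emph{form} is a homogeneous polynomial on $\CC^{M+1}$. Its zeros and its differential are taken on $Y$, using local trivializations of $\OO_Y(1)$, or on $\hat Y$.
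\item Homology and cohomology have coefficients in $\FF_2$.
\end{enumerate}

A \emph{hypersurface of degree $d$} is the divisor on $Y$ of a form of degree $d$ which does not vanish identically on $Y$. These divisors make up a projective space $\Lambda_d$, which equals $|\OO_Y(d)|$ for large $d$. A \emph{node} is a singular point at which a local equation has non-degenerate Hessian.

\begin{defin}
A hypersurface is \emph{nodal} if all its singular points are nodes. The \emph{Severi variety} $\Sev(d,\delta)\subset\Lambda_d$ is the locally closed set of nodal hypersurfaces with exactly $\delta$ nodes. Members $X_1,\dots,X_N$ of $\Sev(d,\delta)$ form a \emph{Zariski multiplet} if the pairs $(Y,X_i)$ are pairwise non-homeomorphic.
\end{defin}

Thus we fix only the degree and the singularities. In our multiplets already the spaces $X_i$ are non-homeomorphic, which cannot happen for irreducible plane curves.

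\begin{rem}\label{rem local}
Let $X\in\Sev(d,\delta)$. By the implicit function theorem a hypersurface close to $X$ has at most one singular point near each node of $X$, this point is a node, and there are no other singular points. Along a smooth path in $\Sev(d,\delta)$ the Morse lemma with parameters trivializes the family of pairs $(Y,X)$ near the nodes, and Ehresmann's argument extends the trivialization. Hence the homeomorphism type of $(Y,X)$ is constant on each connected component of $\Sev(d,\delta)$.
\end{rem}

The local model of a node, with the node removed, is
\begin{equation}\label{eq cone}
C=\{uu'+w_1^2+\dots+w_{n-2}^2=0\}\setminus\{0\}\subset\CC^n .
\end{equation}
It is homotopy equivalent to the unit tangent bundle of the sphere $S^{n-1}$. The Euler number of a sphere is even, so by the Gysin sequence
\begin{equation}\label{eq link}
H^i(C)=\FF_2\quad\text{for } i=0,\ n-2,\ n-1,\ 2n-3,\qquad H^i(C)=0\quad\text{otherwise}.
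\end{equation}

\begin{defin}
Let $X$ be a nodal hypersurface with set of nodes $S$. For $\gamma\in H^{n-2}(X\setminus S)$ and $p\in S$ put $c_\gamma(p)=0$ if $\gamma$ vanishes on some punctured neighbourhood of $p$, and $c_\gamma(p)=1$ otherwise. The \emph{code} of $X$ is
\[
\KK(X)=\{c_\gamma \mid \gamma\in H^{n-2}(X\setminus S)\}\subset\FF_2^S .
\]
Its elements are called \emph{words}. Two codes are \emph{equivalent} if a bijection of the sets of nodes carries one to the other.
\end{defin}

By \eqref{eq link}, $c_\gamma(p)$ is the restriction of $\gamma$ to the link of $p$. So $\gamma\mapsto c_\gamma$ is linear and $\KK(X)$ is a subspace. For a surface in $\PP^3$ the classes $\gamma$ are the double covers of $X\setminus S$, and $\KK(X)$ is Beauville's code, called the strict code in \cite{Cat22}.

\begin{lem}\label{lem invariance}
Homeomorphic nodal hypersurfaces have equivalent codes.
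\end{lem}

\begin{proof}
At a node $p$ we have $H_n(X,X\setminus p)\cong H_{n-1}(C)\neq0$. At a smooth point this group is zero, because $n\neq2n-2$. Hence a homeomorphism respects the sets of nodes, and the rest of the definition is topological.
\end{proof}

Although there can be of the order of $d^n$ nodes, the dimension of the code is much smaller.

\begin{lem}\label{lem dim}
There is a constant $\kappa=\kappa(Y)$ such that $\dim\KK(X)\leq\kappa\, d^{n-1}$ for every nodal hypersurface $X$ of degree $d\geq2$. For $Y=\PP^n$ one can take $\kappa=1$.
\end{lem}

\begin{proof}
Duality on the manifold $X\setminus S$, of real dimension $2n-2$, gives
\[
H^{n-2}(X\setminus S)\cong H_n(X,S)\cong H_n(X).
\]
Let $H$ be a general hyperplane. An affine variety of dimension $n-1$, singular or not, has the homotopy type of a CW complex of dimension at most $n-1$ \cite{Ham83}. So $H_n(X\setminus H)=0$. Since $H$ misses $S$ and is transversal to $X$, the Thom isomorphism yields an injection
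\[
H_n(X)\hookrightarrow H_n(X,X\setminus H)\cong H_{n-2}(X\cap H).
\]
Now $X\cap H$ is a smooth ample divisor in $Y\cap H$, of dimension $n-2$. By the Lefschetz hyperplane theorem and Poincar\'e duality, its Betti numbers other than $b_{n-2}$ do not depend on $d$. By adjunction its Euler number is a polynomial of degree $n-1$ in $d$. This proves the first claim. For $Y=\PP^n$ the usual formula for smooth hypersurfaces gives
\[
b_{n-2}(X\cap H)\leq\frac{(d-1)^n+(-1)^n(d-1)}{d}+1\leq d^{n-1}.\qedhere
\]
\end{proof}

The next lemma is our source of words. For $n=3$ it is the classical fact that a contact surface of even degree cuts out an even set of nodes, cf.\ \cite{Cat81}.

\begin{lem}\label{lem word}
Let $X=\{F=0\}$ be a nodal hypersurface of degree $d=2e$, and suppose that
\[
F=hh'+W_1^2+\dots+W_{n-2}^2
\]
with forms $h,h',W_k$ of degrees $a,d-a,e$, where $a$ is even and $0<a<d$. Then
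$\Delta=\{h=h'=W_1=\dots=W_{n-2}=0\}$ is a set of nodes of $X$, and its characteristic function belongs to $\KK(X)$.
\end{lem}

\begin{proof}
Put $\sigma=(h,h',W_1,\dots,W_{n-2})$. A point $p\in\Delta$ is singular on $X$, hence a node. The Hessian of $F$ at $p$ factors through $d\sigma_p$, so $d\sigma_p$ is invertible. Thus $\sigma$ identifies a punctured neighbourhood of $p$ in $X$ with a punctured neighbourhood of the vertex of the cone \eqref{eq cone}.

Let $\CC^*$ act on $C$ with weights $(a,d-a,e,\dots,e)$, and consider the bundle with fibre $C$
\[
E=\big((\CC^{M+1}\setminus\{0\})\times C\big)/\CC^*\longrightarrow\PP^M .
\]
As $a$ is even, $-1$ fixes the point $(1,0,\dots,0)\in C$. So $\pm x\mapsto[x,(1,0,\dots,0)]$ lifts the projection $S^{2M+1}/\{\pm1\}\to\PP^M$ to $E$. This projection is a circle bundle whose Euler class is divisible by $2$, hence it is injective on cohomology. It follows that $H^*(\PP^M)\to H^*(E)$ is injective. By \eqref{eq link} the Serre spectral sequence gives an exact sequence
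\[
H^{n-2}(E)\longrightarrow H^{n-2}(C)\longrightarrow H^{n-1}(\PP^M)\longrightarrow H^{n-1}(E).
\]
Therefore the generator of $H^{n-2}(C)$ extends to a class $\eta\in H^{n-2}(E)$.

Let $\gamma$ be the pull-back of $\eta$ by the map $X\setminus\Delta\to E$, $[x]\mapsto[x,\sigma(x)]$. Over an affine chart of $\PP^M$ the bundle $E$ is trivial and $\eta$ is pulled back from $C$. So by the first paragraph $c_\gamma(p)=1$ for $p\in\Delta$. If $p$ is a node outside $\Delta$, then $\gamma$ is defined on a contractible neighbourhood of $p$, and $c_\gamma(p)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subsets of a grid and nodal hypersurfaces}\label{sec constr}

In this section we fix integers $m\geq1$ and $e\geq4nm$, write $[m]=\{1,\dots,m\}$, and fix an arbitrary subset $T\subset[m]^n$.

We call a list of forms \emph{transversal} on an open set if, at each point of it, those forms which vanish there have linearly independent differentials. In particular at most $n$ of them vanish at one point. By Bertini's theorem a transversal list stays transversal if we add a general member of a linear system without base points on the open set.

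Choose $nm$ quadratic forms $q_{j,a}$, with $1\leq j\leq n$ and $a\in[m]$, which are transversal on $Y$. For $1\leq j\leq n$ and $\alpha\in[m]^n$ put
\[
f_j=\prod_{a=1}^m q_{j,a},\qquad
Z_\alpha=\{q_{1,\alpha_1}=\dots=q_{n,\alpha_n}=0\},\qquad
P_\alpha=\prod_{j=1}^n\frac{f_j}{q_{j,\alpha_j}} .
\]
The sets $Z_\alpha$ are finite, non-empty and pairwise disjoint, and their union is $\{f_1=\dots=f_n=0\}$. The form $P_\alpha$ has degree $2n(m-1)$. It vanishes on $Z_\beta$ for $\beta\neq\alpha$, and nowhere on $Z_\alpha$. Let
\[
Z_T=\bigcup_{\alpha\in T}Z_\alpha,\qquad U=Y\setminus Z_T .
\]

\begin{lem}\label{lem f0}
There is a form $f_0$ of degree $2nm$ with the following properties.
\begin{enumerate}
\item The list consisting of $f_0$ and all $q_{j,a}$ is transversal on $U$.
\item $f_0$ vanishes on $Z_\alpha$ if $\alpha\in T$, and nowhere on $Z_\alpha$ if $\alpha\notin T$.
\item At each point of $Z_T$ we have $df_0=\sum_{j=1}^nt_j\,df_j$ with all $t_j\neq0$.
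\item For $\alpha\in T$ the product $f_0P_\alpha$ lies in the ideal $(f_1,\dots,f_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take
\[
f_0=\sum_{j=1}^nb_jf_j+\sum_{\beta\notin T}b'_\beta P_\beta
\]
with general forms $b_j,b'_\beta$ of the appropriate degrees. The base locus of this linear system is $Z_T$. This gives (1), and also (2), since $n$ of the quadrics already vanish on each $Z_\alpha$. At $p\in Z_T$ the differentials $df_1,\dots,df_n$ are a basis, and $t_j$ is the sum of $b_j(p)$ and a term independent of $b_j$. This gives (3).

If $\alpha\in T$ and $\beta\notin T$, then $\alpha_j\neq\beta_j$ for some $j$, and $q_{j,\alpha_j}$ divides $P_\beta$. Hence $f_0\in(q_{1,\alpha_1},\dots,q_{n,\alpha_n})$. As $f_j$ divides $q_{j,\alpha_j}P_\alpha$, we get (4).
\end{proof}

We fix such an $f_0$ and consider the vector space of relations
\[
R=\Big\{(a_0,\dots,a_n)\ \Big|\ a_j\text{ is a form of degree }e-\deg f_j,\quad\sum_{j=0}^nf_ja_j=0\Big\}.
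\]
An element of $R$ gives forms $G_j=f_ja_j$ of degree $e$ with $G_0+\dots+G_n=0$. By the \emph{factors} of $G_0$ we mean $f_0,a_0$, and by the factors of $G_j$, $j\geq1$, we mean $q_{j,1},\dots,q_{j,m},a_j$.

\begin{lem}\label{lem relation}
For a general element of $R$ the following holds.
\begin{enumerate}
\item At every point of $B=\{G_1=\dots=G_n=0\}$ the differentials $dG_1,\dots,dG_n$ are linearly independent.
\item For each $j=0,\dots,n$ the factors of $G_j$ are transversal outside a finite set.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\neq k$ we have $e\geq\deg f_j+\deg f_k$. So $R$ contains the Koszul relations, given by $a_j=bf_k$, $a_k=-bf_j$ and all other entries zero, with $b$ any form of degree $e-\deg f_j-\deg f_k$.

(1) First let $p\in Z_\alpha$ with $\alpha\in T$. By Lemma \ref{lem f0}(4) and $e\geq\deg(f_0P_\alpha)$, there is an element of $R$ with $a_0=bP_\alpha$ and $b(p)\neq0$. So $a_0(p)\neq0$ for a general element. All $f_j$ vanish at $p$, and differentiating the relation gives $\sum_{j=0}^n a_j(p)\,df_j=0$. Hence $a_j(p)=-t_ja_0(p)\neq0$ for $j\geq1$, and the differentials $dG_j=a_j(p)\,df_j$, $j\geq1$, are independent.

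Next we work over $U$. Let $\mathcal L$ be the total space of $\bigoplus_{j=0}^n\OO_U(e-\deg f_j)$, with local fibre coordinates $u_0,\dots,u_n$. By Lemma \ref{lem f0}(2) the forms $f_0,\dots,f_n$ have no common zero on $U$. So $\mathcal E=\{\sum f_ju_j=0\}\subset\mathcal L$ is a vector bundle of rank $n$, and the Koszul relations span each of its fibres. Consider the subscheme
\[
\mathcal D=\{f_0u_0=\dots=f_nu_n=0\}\subset\mathcal E .
\]
By Lemma \ref{lem f0}(1), near each point of $\mathcal D$ there are analytic coordinates on $\mathcal L$ in which these $n+1$ equations are, up to units, square-free monomials in pairwise disjoint sets of variables. As $\dim\mathcal L=2n+1$, the scheme $\mathcal D$ is reduced of pure dimension $n$. Thus it has codimension $n$ in $\mathcal E$.

The evaluation map $R\times U\to\mathcal E$ is smooth. So the preimage of $\mathcal D$ is reduced of pure dimension $\dim R$. By generic smoothness its fibre over a general point of $R$ is finite and reduced. This fibre is the scheme $\{G_1=\dots=G_n=0\}\cap U$, and (1) follows.

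(2) By Lemma \ref{lem f0} the set where all $f_k$ with $k\neq j$ vanish is finite and contains $Z_T$. The Koszul relations show that the forms $a_j$ have no base points outside this set. Now apply Lemma \ref{lem f0}(1) and Bertini's theorem.
\end{proof}

We fix such a relation. Then $B$ consists of $\nu e^n$ points and contains all $Z_\alpha$. On $B$ we also have $dG_0=-\sum_{j\geq1}dG_j\neq0$. Consequently
\begin{equation}\label{eq one factor}
\text{at each point of $B$ exactly one factor of each $G_j$, $0\leq j\leq n$, vanishes.}
\end{equation}

Let $V=\{y_0+\dots+y_n=0\}\subset\CC^{n+1}$. We regard the $y_j$ as elements of $V^*$ and $G=(G_0,\dots,G_n)$ as a map $\hat Y\to V$. We need a quadric in $\PP(V)$ tangent to the hyperplanes $y_j=0$, and we obtain it from its dual. Let $\mathcal A$ be the vector space of symmetric linear maps $A\colon V^*\to V$ with $y_j(Ay_j)=0$ for $j=0,\dots,n$.

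\begin{lem}\label{lem quadrics}
The space $\mathcal A$ has the following properties.
\begin{enumerate}
\item If $\xi\in V^*$ and $\xi(A\xi)=0$ for all $A\in\mathcal A$, then $\xi$ is a multiple of some $y_j$.
\item For each $j$ the map $\mathcal A\to\ker y_j$, $A\mapsto Ay_j$, is surjective.
\item A general $A\in\mathcal A$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
In the basis $y_1,\dots,y_n$ the space $\mathcal A$ consists of the symmetric matrices with zero diagonal and $\sum_{i<k}A_{ik}=0$. So in (1), writing $\xi=\sum_{i\geq1}\xi_iy_i$, all products $\xi_i\xi_k$ with $i<k$ are equal. If they are zero, at most one $\xi_i$ is non-zero. Otherwise all $\xi_i$ are equal, as $n\geq3$, and $\xi$ is a multiple of $y_0$.

By symmetry it suffices to prove (2) for $j=1$. The entries $A_{12},\dots,A_{1n}$ can be prescribed freely, since $A_{23}$ can be used to correct the sum.

The general quadric $\xi(A\xi)=0$ in $\PP(V^*)$ is smooth away from the points $[y_j]$ by (1) and Bertini's theorem, and it is smooth at these points by (2). This is (3).
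\end{proof}

For invertible $A\in\mathcal A$ define the quadratic form $Q(v)=(A^{-1}v)(v)$ on $V$. The vectors $v_j=Ay_j$ are isotropic and pairwise non-proportional, and $v_j^\perp=\ker y_j$. Completing $v_j$ to a hyperbolic pair, we find a basis $y_j,z_j,w_{j,1},\dots,w_{j,n-2}$ of $V^*$ in which $Q=y_jz_j+\sum_kw_{j,k}^2$, and such that $y_j$ and the $w_{j,k}$ cut out the line $\CC v_j$. Put $F=Q(G)$, $L_j=z_j(G)$ and $W_{j,k}=w_{j,k}(G)$. Then
\begin{equation}\label{eq decomposition}
F=G_jL_j+W_{j,1}^2+\dots+W_{j,n-2}^2\qquad\text{for each } j=0,\dots,n .
\end{equation}

\begin{theo}\label{thm nodal}
For general $A\in\mathcal A$ the hypersurface $X_T=\{F=0\}$, of degree $2e$, is nodal. Every point of $B$ is a node, and the number of nodes is
\begin{equation}\label{eq delta}
\delta=\nu\,e^{n-2}\Big(e^2+2nm\big(2e-(2n+1)m-1\big)\Big).
\end{equation}
In particular it does not depend on $T$.
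\end{theo}

\begin{proof}
At a point of $B$ the forms $G_1,\dots,G_n$ are local coordinates and $Q$ is non-degenerate, so $X_T$ has a node there.

We first locate the other singular points. Let $\Gamma\subset\hat Y\times V^*$ be the locally closed set of pairs $(x,\xi)$ such that $\xi\circ dG_x=0$ and $\xi$ is not a multiple of any $y_j$. It does not depend on $A$. Partition it into finitely many smooth locally closed subvarieties $\Gamma_i$. By Lemma \ref{lem quadrics}(1) the functions $\varphi_A(x,\xi)=\xi(A\xi)$, $A\in\mathcal A$, have no common zero on $\Gamma$. So by Bertini's theorem, for general $A$, the restriction of $\varphi_A$ to each $\Gamma_i$ has non-zero differential at each of its zeros.

Let $x\in\hat Y$ represent a singular point of $X_T$ with $v=G(x)\neq0$, and put $\xi=A^{-1}v$. Then $2\,\xi\circ dG_x=dF_x=0$ and $\xi(A\xi)=F(x)=0$. Suppose that $\xi$ is not a multiple of any $y_j$. Then $(x,\xi)$ is a zero of $\varphi_A$ on some $\Gamma_i$. By Euler's formula the function $(x,\xi)\mapsto\xi(G(x))$ vanishes identically on $\Gamma$. Differentiating it along any tangent vector $(x',\xi')$ of $\Gamma_i$ at our point, we get
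\[
0=\xi'(v)+\xi(dG_x(x'))=\xi'(v)=\xi'(A\xi)=\tfrac12\,d\varphi_A(x',\xi').
\]
This contradicts the choice of $A$. Hence $\xi$ is a multiple of some $y_j$, which means that
\begin{equation}\label{eq type j}
[x]\text{ is a singular point of }\{G_j=0\}\quad\text{and}\quad[G(x)]=[v_j].
\end{equation}
Conversely, by \eqref{eq decomposition} every point satisfying \eqref{eq type j} is singular on $X_T$.

It remains to study these points for fixed $j$. By Lemma \ref{lem relation}(2) the singular locus of $\{G_j=0\}$ is, up to a finite set, the union of the sets $\{h=\tilde h=0\}$, where $\{h,\tilde h\}$ runs through the pairs of factors of $G_j$. Each of these is a complete intersection of dimension $n-2\geq1$, smooth outside a finite set, and disjoint from $B$ by \eqref{eq one factor}. So $G$ defines a morphism
\[
\{h=\tilde h=0\}\longrightarrow\PP(\ker y_j)\cong\PP^{n-2}.
\]
It pulls $\OO(1)$ back to $\OO(e)$, hence it is finite of degree $\nu\,e^{n-2}\deg h\,\deg\tilde h$.

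By Lemma \ref{lem quadrics}(2), $[v_j]$ is a general point of $\PP(\ker y_j)$. Therefore it is a regular value of all these morphisms. Moreover it is not the image of a point of the finite set in Lemma \ref{lem relation}(2), nor of a point where three factors of $G_j$ vanish, since these points form a set of dimension at most $n-3$. So at a point satisfying \eqref{eq type j} exactly two factors $h,\tilde h$ vanish, $L_j$ does not vanish, and $h,\tilde h,W_{j,1}/L_j,\dots,W_{j,n-2}/L_j$ are local coordinates. By \eqref{eq decomposition}
\[
F/L_j^2=(\text{unit})\cdot h\tilde h+\sum_k(W_{j,k}/L_j)^2,
\]
and the point is a node.

Finally, the sum of $\deg h\,\deg\tilde h$ over all pairs of factors equals $2nm(e-2nm)$ for $j=0$. For $j\geq1$ it equals $4\binom m2+2m(e-2m)=2m(e-m-1)$. Different $j$ give different nodes, because the points $[v_j]$ are distinct. Adding the $\nu e^n$ points of $B$ we obtain \eqref{eq delta}.
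\end{proof}

\begin{rem}
The shape of $F$ is classical in the smallest case. If $G_0,\dots,G_3$ are general pairs of planes in $\PP^3$ with sum zero, then $Q(G)=0$ is the rationalized form of the irrational equation of Kummer's quartic \cite{Hud05}, with $8+4\cdot2$ nodes. For $n=2$ the construction is void, because $\mathcal A=0$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zariski multiplets and components of Severi varieties}\label{sec count}

For each $T\subset[m]^n$ we choose one hypersurface $X_T$ as in Theorem \ref{thm nodal}. We do not need to compute its code completely. It is enough to see that a few of its words determine $T$.

Let $r=\lfloor\log_2m\rfloor+1$. Consider a finite set $S$ and a tuple
\[
\mathbf c=\big(c_0,\ (c_{j,t})_{1\leq j\leq n,\ 0\leq t<r}\big)
\]
of $nr+1$ elements of $\FF_2^S$. Reading their values as the integers $0$ and $1$, we define
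\[
\lambda_j(p)=\sum_{t=0}^{r-1}2^tc_{j,t}(p),\qquad
T(\mathbf c)=[m]^n\cap\big\{(\lambda_1(p),\dots,\lambda_n(p))\ \big|\ p\in S,\ c_0(p)=1\big\}.
\]
The set $T(\mathbf c)$ does not change if $\mathbf c$ is transported by a bijection of $S$ with another set.

\begin{prop}\label{prop recover}
There is a tuple $\mathbf c$ of words of $\KK(X_T)$ with $T(\mathbf c)=T$.
\end{prop}

\begin{proof}
Let $h$ be a form of positive even degree dividing $G_j$. By \eqref{eq decomposition} we can apply Lemma \ref{lem word} with $h'=L_jG_j/h$, and we obtain a word $c_h$. It has two properties.
\begin{enumerate}
\item[(a)] For $p\in B$ we have $c_h(p)=1$ if and only if $h(p)=0$. Indeed $L_j$ and the $W_{j,k}$ vanish on $B$.
\item[(b)] If $p\notin B$ and $c_h(p)=1$, then $[G(p)]=[v_j]$. Indeed $G_j$ and the $W_{j,k}$ vanish at $p$.
\end{enumerate}
For $1\leq j\leq n$ and $0\leq t<r$, let $h_{j,t}$ be the product of those $q_{j,a}$ for which $2^t$ occurs in the binary expansion of $a$. It has positive degree, as $2^t\leq m$. Put $c_{j,t}=c_{h_{j,t}}$ and $c_0=c_{f_0}$.

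Let $p$ be a node. If $p\notin B$, then (b) and $[v_1]\neq[v_2]$ give $\lambda_1(p)=0$ or $\lambda_2(p)=0$, so $p$ does not contribute to $T(\mathbf c)$. If $p\in B$, then by \eqref{eq one factor} at most one of $q_{j,1},\dots,q_{j,m}$ vanishes at $p$. By (a) we have $\lambda_j(p)=a$ if $q_{j,a}(p)=0$, and $\lambda_j(p)=0$ if none of them vanishes.

So for $\alpha\in[m]^n$ the nodes with $(\lambda_1(p),\dots,\lambda_n(p))=\alpha$ are exactly the points of the non-empty set $Z_\alpha$. By (a) and Lemma \ref{lem f0}(2), $c_0$ takes the value $1$ at such a point if and only if $\alpha\in T$.
\end{proof}

\begin{theo}\label{thm lower}
Let $d\geq8n$ be even, $e=d/2$ and $m=\lfloor d/8n\rfloor$, and let $\delta$ be given by \eqref{eq delta}. Then $\Sev(d,\delta)$ contains $N_d$ hypersurfaces with pairwise inequivalent codes, where
\[
\log_2N_d\quad\geq\quad m^n-\kappa\,n\,d^{n-1}\log_2d
\]
and $\kappa$ is the constant of Lemma \ref{lem dim}. They are pairwise non-homeomorphic, and so they form a Zariski multiplet.
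\end{theo}

\begin{proof}
We have $e\geq4nm$, so the $2^{m^n}$ subsets $T$ give hypersurfaces $X_T\in\Sev(d,\delta)$. Let $\KK$ be the code of one of them. If $\KK(X_T)$ is equivalent to $\KK$, then by Proposition \ref{prop recover} we have $T=T(\mathbf c)$ for some $\mathbf c\in\KK^{nr+1}$. By Lemma \ref{lem dim} this leaves at most $2^{(nr+1)\kappa d^{n-1}}$ possibilities for $T$. Hence the number $N_d$ of equivalence classes among the codes $\KK(X_T)$ satisfies
\[
\log_2N_d\geq m^n-(nr+1)\,\kappa\, d^{n-1}.
\]
From $m\leq d/24$ we get $r\leq\log_2d-3$, and so $nr+1\leq n\log_2d$. The last assertion follows from Lemma \ref{lem invariance}.
\end{proof}

We turn to the upper bound. It is standard to bound a number of components by the B\'ezout inequality, see \cite[\S12.3]{F84} and \cite{Cat92}. Here we apply it to hypersurfaces with ordered nodes and then divide by the number of orderings, which saves a factor $\log d$ in the exponent.

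Choose polynomial vector fields $\theta_1,\dots,\theta_s$ on $\CC^{M+1}$, with homogeneous coefficients of a common degree $\ell$, which are tangent to $\hat Y$ and span its tangent space at every point. They exist by Serre's theorems, applied to the bundle on $Y$ of tangent spaces to $\hat Y$. For $Y=\PP^n$ we take the partial derivatives, so that $s=n+1$ and $\ell=0$. By Euler's formula, $p$ is a singular point of $\{F=0\}$ if and only if $\theta_kF(p)=0$ for all $k$.

\begin{theo}\label{thm upper}
Let $d\geq2$ and $D=d-1+\ell$. Then $\Sev(d,\delta)$ has at most $(2^s\nu D^n)^\delta/\delta!$ irreducible components. Hence the total number of components, over all $\delta$, is at most $\exp(2^s\nu D^n)$.
\end{theo}

\begin{proof}
On $\Pi=\Lambda_d\times Y^\delta$ let $\tau_0$ be the hyperplane class of $\Lambda_d$, and for $i\geq1$ let $\tau_i$ be the class of $\OO_Y(D)$ on the $i$-th copy of $Y$. For an irreducible closed subvariety $Z\subset\Pi$ put
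\[
\|Z\|=\sum_{k_0+\dots+k_\delta=\dim Z}Z\cdot\tau_0^{k_0}\cdots\tau_\delta^{k_\delta}.
\]
All terms are non-negative, and $\|\Pi\|=(\nu D^n)^\delta$. If a divisor of class $\tau_0+\tau_i$ does not contain $Z$, then the irreducible components $Z'$ of its intersection with $Z$ satisfy $\sum\|Z'\|\leq2\|Z\|$.

Let $I\subset\Pi$ be the set of $(X,p_1,\dots,p_\delta)$ such that each $p_i$ is a singular point of $X$. It is defined by the $s\delta$ equations $\theta_kF(p_i)=0$, of classes $\tau_0+\tau_i$. We impose them one at a time, each time keeping unchanged the components on which the new equation vanishes identically. This gives
\begin{equation}\label{eq bezout}
\sum_{Z\text{ component of }I}\|Z\|\ \leq\ 2^{s\delta}(\nu D^n)^\delta .
\end{equation}

Let $I^\circ\subset I$ be the constructible subset where $X\in\Sev(d,\delta)$ and the $p_i$ are distinct. By Remark \ref{rem local} it is open in $I$ for the classical topology, hence Zariski open. Every fibre of $I^\circ\to\Sev(d,\delta)$ has exactly $\delta!$ points.

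Let $\mathcal W$ be an irreducible component of $\Sev(d,\delta)$, and consider those irreducible components of its preimage in $I^\circ$ which dominate $\mathcal W$. They have the same dimension as $\mathcal W$, and their degrees over $\mathcal W$ add up to $\delta!$. An irreducible subset of $I^\circ$ containing one of them must map into $\mathcal W$, by maximality of $\mathcal W$. So they are components of $I^\circ$, and their closures $Z$ are components of $I$. These satisfy
\[
\sum\|Z\|\ \geq\ \sum Z\cdot\tau_0^{\dim\mathcal W}\ =\ \delta!\,\deg\overline{\mathcal W}\ \geq\ \delta!\,.
\]
Different $\mathcal W$ give different components $Z$, and the claim follows from \eqref{eq bezout}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm general}]
For $Y=\PP^n$ we have $\nu=\kappa=1$, $s=n+1$ and $D=d-1$. So Theorems \ref{thm lower} and \ref{thm upper} give the two parts of Theorem \ref{thm main}. For arbitrary $Y$ the numbers $\nu,\kappa,s,\ell$ do not depend on $d$. So the same two theorems give Theorem \ref{thm general}, with any positive $c_1<(8n)^{-n}$ and any $c_2>2^s\nu/\ln2$.
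\end{proof}

By Remark \ref{rem local} and Lemma \ref{lem invariance}, each of the following numbers attached to the nodal hypersurfaces of degree $d$ is at most the next one: the number of codes, of homeomorphism types of $X$, of homeomorphism types of $(Y,X)$, of connected components and of irreducible components of the Severi varieties. Hence for even $d\to\infty$ all five are $2^{\Theta(d^n)}$.

We close with a comment on parity. The upper bound holds in every degree, so the five numbers are $2^{\Theta(d^n)}$ for all large $d$ if one counts hypersurfaces of degree at most $d$. Our equations $Q(G)$ have even degree, however, and we do not prove the lower bound for an individual odd degree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
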